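\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\abs[1]{\left\lvert #1\right\rvert}
\newcommand\Ent{\mathbb{H}}

\begin{document}
\title{On the chromatic number of ordered graphs excluding an ordered forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomon conjectured that $n$-vertex ordered graphs with bounded clique number and no induced copy of a fixed ordered forest have chromatic number $n^{o(1)}$.
We disprove this with triangle-free ordered graphs that exclude an ordered path on six vertices and have chromatic number $n^{1/3-o(1)}$.
Larger forests and a larger bound on the clique number bring the exponent arbitrarily close to $1/2$.
These lower bounds hold already for $\abs{V(G)}/\alpha(G)$.
\end{abstract}
\maketitle

\section{Introduction}
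We denote the clique number, independence number, chromatic number and fractional chromatic number of a graph $G$ by $\omega(G)$, $\alpha(G)$, $\chi(G)$ and $\chi_f(G)$, so that $\abs{V(G)}/\alpha(G)\le\chi_f(G)\le\chi(G)$.
An \emph{ordered graph} is a graph with a linear order on its vertices.
It is \emph{$F$-free}, for an ordered graph $F$, if none of its induced subgraphs is isomorphic to $F$ by an order-preserving map.

The Gy\'arf\'as--Sumner conjecture~\cite{Gyarfas,Sumner} asserts that graphs with bounded clique number and no induced copy of a fixed forest have bounded chromatic number.
Nguyen, Scott, and Seymour~\cite{NSS} proved that such graphs on $n$ vertices have chromatic number $n^{o(1)}$.
For ordered graphs, the shift graphs of Erd\H{o}s and Hajnal~\cite{EH} rule out a constant bound, but their chromatic number is only logarithmic.
Tomon~\cite[Section~1.6]{Tomon} conjectured that the bound $n^{o(1)}$ survives: for every ordered forest $F$, every integer $k$ and every $\varepsilon>0$, all $F$-free ordered graphs $G$ with $\omega(G)\le k$ and sufficiently many vertices satisfy $\chi(G)\le\abs{V(G)}^{\varepsilon}$.

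We show that this is false, even for triangle-free graphs and a short path.
Let $Z$ be the ordered path with vertices $v_1<\dots<v_6$ and edges
\[
v_1v_4,\quad v_1v_5,\quad v_2v_5,\quad v_2v_6,\quad v_3v_6.
\]

\begin{theorem}\label{thm:main}
For every positive integer $m$, there is a triangle-free $Z$-free ordered graph $G$ on $n=16^m$ vertices such that $n/\alpha(G)=\chi_f(G)=\chi(G)=n^{1/4}$.
\end{theorem}

The conjecture therefore fails for every ordered forest with an induced copy of $Z$.
The closest earlier result is that of Tomon~\cite[Section~1.6]{Tomon}, who constructed triangle-free ordered graphs with chromatic number $n^{\Omega(1/\log\log n)}$ that exclude the ordered path $Z[\{v_1,v_2,v_4,v_5\}]$.
In the positive direction, Bria\'nski, Davies, and Walczak announced a constant bound when $F$ is an ordered matching (see~\cite{Tomon}).
For other work on excluding ordered forests, see~\cite{ARU,SSS}.

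The graphs in Theorem~\ref{thm:main} are explicit. Their random induced subgraphs give a better exponent.

\begin{theorem}\label{thm:third}
For every sufficiently large $n$, there is a triangle-free $Z$-free ordered graph $G$ on $n$ vertices with $\alpha(G)=O(n^{2/3}(\log n)^{1/3})$, and hence with $\chi(G)=\Omega((n/\log n)^{1/3})$.
\end{theorem}

The exponent improves further if we may choose the forest and the bound on the clique number.

\begin{theorem}\label{thm:half}
For every $\varepsilon>0$, there are an ordered forest $F$ and an integer $k$ such that for every sufficiently large $n$, some $F$-free ordered graph $G$ on $n$ vertices has $\omega(G)\le k$ and $\alpha(G)\le n^{1/2+\varepsilon}$, and hence $\chi(G)\ge n^{1/2-\varepsilon}$.
\end{theorem}

\section{The construction}

Throughout, $[d]=\{1,\dots,d\}$, logarithms are to base $2$, and $\Ent$ denotes Shannon entropy.
We need three standard facts about entropy (see~\cite[Chapter~2]{CT}): the chain rule; that conditioning does not increase entropy; and that a random variable with $s$ possible values has entropy at most $\log s$, with equality if it is uniform.

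The plan comes from the work of Cames van Batenburg, Chudnovsky, Cook, Davies, Kim, and Oum~\cite{CCCDKO} on unions of comparability graphs, which builds on a construction of Pach and Tomon~\cite{PT}.
They color a graph with words of length $d$, sort its edges into $d$ classes by the first position at which the colors of the ends differ, and extend each class to a comparability graph.
Large girth ensures that no triangle uses two classes.
As a result, the chromatic number is exponential in $d$ while the clique number does not grow.

We sort edges in the same way, and we too forbid triangles that use two classes.
Girth gives no control over induced forests, however, so we replace it by a second word that is read from the opposite end.
Each class then becomes a disjoint union of complete bipartite graphs, and this rigidity excludes $Z$.
Our bound on the independence number conditions on a prefix of one word and a suffix of the other, a device familiar from information theory~\cite{CK}.

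For a positive integer $d$, let $G_d$ be the following ordered graph.
Its vertices are the binary words
\[
u=x_1(u)\cdots x_d(u)\,y_1(u)\cdots y_d(u)
\]
of length $2d$, in lexicographic order.
For distinct vertices $u$ and $v$, let $\ell(u,v)$ be the first position at which they differ.
Then
\begin{equation}\label{eq:min}
\ell(u,w)=\min\{\ell(u,v),\ell(v,w)\}\qquad\text{whenever }u<v<w.
\end{equation}
We join $u$ and $v$ if the position $j=\ell(u,v)$ satisfies
\[
j\le d,\qquad y_j(u)\ne y_j(v),\qquad\text{and}\qquad y_i(u)=y_i(v)\ \text{ for all }j<i\le d,
\]
and we call $j$ the \emph{level} of the edge $uv$.
Since the words are binary, we have the following.
\begin{equation}\label{eq:twin}
\text{If $wu$ and $wv$ are edges of level $j$, then $y_i(u)=y_i(v)$ for all $j\le i\le d$.}
\end{equation}

\begin{lemma}\label{lem:free}
The ordered graph $G_d$ is triangle-free and $Z$-free.
\end{lemma}

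\begin{proof}
Suppose that $G_d$ has a triangle.
By~\eqref{eq:min}, we can name its vertices $u,v,w$ so that $wu$ and $wv$ have the same level $j$ and $uv$ has level $i\ge j$.
Then $y_i(u)=y_i(v)$ by~\eqref{eq:twin}, so $u$ and $v$ are not adjacent, a contradiction.

Next, let $a<b<c<e$ be vertices such that $ac$, $ae$, $be$ are edges and $bc$ is not.
We claim that
\begin{equation}\label{eq:cross}
\ell(b,c)>\ell(a,b)\qquad\text{and}\qquad\ell(b,c)>\ell(c,e).
\end{equation}
Put $i=\ell(b,c)$.
Suppose that $i\le\ell(a,b)$.
Then~\eqref{eq:min} shows that $\ell(a,c)=i$, and that the edges $ae$ and $be$ have the same level $j\le i$.
By~\eqref{eq:twin}, the vertices $a$ and $b$ agree in $y_i,\dots,y_d$.
As $ac$ is an edge and $\ell(a,c)=\ell(b,c)=i$, it follows that $bc$ is an edge, a contradiction.
Similarly, if $i\le\ell(c,e)$, then $\ell(b,e)=i$, and the edges $ac$ and $ae$ have the same level $j\le i$.
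Now $c$ and $e$ agree in $y_i,\dots,y_d$, so the edge $be$ forces the edge $bc$.
This proves~\eqref{eq:cross}.

Finally, suppose that $v_1<\dots<v_6$ induce a copy of $Z$.
Applying~\eqref{eq:cross} to $(v_1,v_2,v_4,v_5)$ gives $\ell(v_2,v_4)>\ell(v_4,v_5)$, and applying it to $(v_2,v_3,v_5,v_6)$ gives $\ell(v_3,v_5)>\ell(v_2,v_3)$.
Together with~\eqref{eq:min}, these yield
\[
\ell(v_2,v_4)\le\ell(v_2,v_3)<\ell(v_3,v_5)\le\ell(v_4,v_5)<\ell(v_2,v_4),
\]
which is impossible.
\end{proof}

\begin{lemma}\label{lem:alpha}
We have $\alpha(G_d)\le2^{3d/2}$, and $G_d$ has at most $2^{d2^d}$ maximal independent sets.
\end{lemma}

\begin{proof}
For $j\in[d]$, a \emph{$j$-cell} is the set of all vertices with prescribed values of $x_1,\dots,x_{j-1}$ and $y_{j+1},\dots,y_d$.
There are $2^{d-1}$ such cells for each $j$.
The edges of level $j$ are exactly the pairs that lie in a common $j$-cell and differ in both $x_j$ and $y_j$.
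Hence a set $S$ is independent if and only if, for every $j$ and every $j$-cell $C$, one of $x_j$ and $y_j$ is constant on $S\cap C$.

For every $j$ and every $j$-cell, choose one of the four conditions $x_j=0$, $x_j=1$, $y_j=0$, $y_j=1$.
The vertices that satisfy the conditions chosen for all $d$ of their cells form an independent set, and every independent set is contained in a set of this form.
So there are at most $4^{d2^{d-1}}=2^{d2^d}$ maximal independent sets.

Now let $S$ be a nonempty independent set, and let $(X,Y)=X_1\cdots X_dY_1\cdots Y_d$ be a uniformly random vertex of $S$.
Write $X_{<j}=(X_1,\dots,X_{j-1})$ and $Y_{>j}=(Y_{j+1},\dots,Y_d)$.
Once $X_{<j}$ and $Y_{>j}$ are given, the pair $(X_j,Y_j)$ has at most two possible values.
Therefore
\begin{align*}
1\ge\Ent(X_j,Y_j\mid X_{<j},Y_{>j})
&=\Ent(X_j\mid X_{<j},Y_{>j})+\Ent(Y_j\mid X_j,X_{<j},Y_{>j})\\
&\ge\Ent(X_j\mid X_{<j},Y)+\Ent(Y_j\mid X,Y_{>j}).
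\end{align*}
We sum over $j$ and apply the chain rule, forwards to $X$ and backwards to $Y$.
This gives
\[
d\ge\Ent(X\mid Y)+\Ent(Y\mid X)=2\Ent(X,Y)-\Ent(X)-\Ent(Y)\ge2\log\abs{S}-2d.
\]
Thus $\abs{S}\le2^{3d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=2m$ and $G=G_d$, so that $G$ has $n=16^m$ vertices.
It is triangle-free and $Z$-free by Lemma~\ref{lem:free}, and $n/\alpha(G)\ge2^m$ by Lemma~\ref{lem:alpha}.
It suffices to show that $\chi(G)\le2^m$.
Give each vertex $u$ the color
\[
\bigl(x_i(u)+y_{d+1-i}(u)\bmod 2\bigr)_{i\in[m]},
\]
and consider an edge of level $j$.
If $j\le m$, then its ends differ in $x_j$ and agree in $y_{d+1-j}$, so their colors differ in coordinate $j$.
If $j>m$, then its ends agree in $x_{d+1-j}$ and differ in $y_j$, so their colors differ in coordinate $d+1-j$.
The coloring is therefore proper.
\end{proof}

For Theorem~\ref{thm:third}, we take a random induced subgraph and use the fact that $G_d$ has few maximal independent sets.
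This is a standard method in Ramsey theory; see Alon and R\"odl~\cite{AR} and Mubayi and Verstra\"ete~\cite{MV}.

\begin{lemma}\label{lem:sample}
Let $M$ be a positive integer and let $h>0$.
Let $G$ be a graph with $\alpha(G)\le\abs{V(G)}/h$ and with at most $2^M$ maximal independent sets.
Then for every positive integer $n\le\min\{hM,\abs{V(G)}\}$, some $n$-vertex induced subgraph of $G$ has independence number less than $4M$.
\end{lemma}

\begin{proof}
Let $U$ be a uniformly random set of $n$ vertices.
For a maximal independent set $S$,
\[
\mathbb{P}\bigl(\abs{S\cap U}\ge4M\bigr)\le\binom{\abs{S}}{4M}\left(\frac{n}{\abs{V(G)}}\right)^{4M}\le\left(\frac{e\abs{S}n}{4M\abs{V(G)}}\right)^{4M}\le\left(\frac e4\right)^{4M}<2^{-M}.
\]
By the union bound, some choice of $U$ meets every maximal independent set in fewer than $4M$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
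Let $d$ be the least positive integer with $d2^{3d/2}\ge n$.
As $n$ is large, we have $d\ge5$ and $n\le4^d$.
By Lemma~\ref{lem:alpha}, we can apply Lemma~\ref{lem:sample} to $G_d$ with $M=d2^d$ and $h=2^{d/2}$.
We obtain an $n$-vertex induced subgraph $G$ with $\alpha(G)<4d2^d$, which is triangle-free and $Z$-free by Lemma~\ref{lem:free}.
The minimality of $d$ gives $2^d<2(n/(d-1))^{2/3}$ and $d=O(\log n)$.
Hence $\alpha(G)=O(n^{2/3}(\log n)^{1/3})$.
\end{proof}

Theorem~\ref{thm:half} rests on a variant of $G_d$ in which two levels constrain each other only when they are congruent modulo $t$.
The following lemma records its properties and is proved in the appendix.

\begin{lemma}\label{lem:general}
For every positive integer $t$, there is an ordered forest $F_t$ with the following property.
For every positive integer $d$, some $F_t$-free ordered graph $G$ on $2^{(t+1)d}$ vertices has $\omega(G)\le2^t$, has $\alpha(G)\le2^{-td/(t+1)}\abs{V(G)}$, and has at most $2^{td2^d}$ maximal independent sets.
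\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Choose $t$ so that $\gamma=\frac{2t+1}{t+1}$ satisfies $1/\gamma<1/2+\varepsilon$, and let $F=F_t$ and $k=2^t$.
Let $d$ be the least positive integer with $td2^{\gamma d}\ge n$.
Since $\gamma<t+1$ and $n$ is large, $n\le2^{(t+1)d}$.
Apply Lemma~\ref{lem:sample} to the graph from Lemma~\ref{lem:general}, with $M=td2^d$ and $h=2^{td/(t+1)}$.
This gives an $F$-free ordered graph $G$ on $n$ vertices with $\omega(G)\le k$ and $\alpha(G)<4td2^d$.
By the minimality of $d$, we have $2^d<2n^{1/\gamma}$.
Thus $\alpha(G)=O_t(n^{1/\gamma}\log n)$, which is at most $n^{1/2+\varepsilon}$ for large $n$.
\end{proof}

We do not know whether the exponents $1/3$ and $1/2$ in the bounds on $\chi(G)$ in Theorems~\ref{thm:third} and~\ref{thm:half} can be increased.
Our argument also does not decide whether Tomon's conjecture holds for the four-vertex path $Z[\{v_1,v_2,v_4,v_5\}]$.

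\subsection*{Tool and computational resource disclosure}
This paper was written by an AI language model. None of the proofs relies on a computer calculation.

\appendix
\section{Ordered graphs of larger clique number}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
We first define $F_t$.
A \emph{spider} is a tree with vertices $z,p_1,\dots,p_{t+1},q_1,\dots,q_{t+1}$ and edges $zp_i$ and $p_iq_i$ for $i\in[t+1]$.
Let $N=2^{4t+4}-1$.
The vertex set of $F_t$ consists of consecutive \emph{blocks} $B_1<\dots<B_N$, each ordered arbitrarily.
For every sequence $(b_0,b_1,\dots,b_{t+1})$ of distinct elements of $[N]$, we add a spider on new vertices, with $z,q_1,\dots,q_{t+1}\in B_{b_0}$ and with $p_i\in B_{b_i}$ for $i\in[t+1]$.
Thus $F_t$ is a disjoint union of spiders, and every block is nonempty.

The vertices of $G$ are the binary words $u=x_1(u)\cdots x_d(u)\,y_1(u)\cdots y_d(u)$, where each $x_j(u)$ is one bit and each $y_j(u)$ is now a string of $t$ bits.
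We order them lexicographically and define $\ell$ as before, so~\eqref{eq:min} still holds.
For $j\in[d]$, let
\[
R_j=\{i\in[d]: i>j\text{ and }i\equiv j\pmod t\}.
\]
We join $u$ and $v$, by an edge of level $j=\ell(u,v)$, if $j\le d$, $y_j(u)\ne y_j(v)$, and $y_i(u)=y_i(v)$ for all $i\in R_j$.
In place of~\eqref{eq:twin}, we have the following.
\begin{equation}\label{eq:twin2}
\text{If $wu$ and $wv$ are edges of level $j$, then $y_i(u)=y_i(v)$ for all $i\in R_j$.}
\end{equation}

\smallskip\noindent\emph{Cliques.}
Suppose that $C_0$ is a clique with more than $2^t$ vertices.
For $r=0,\dots,t$, let $j_r$ be the first position at which the words in $C_r$ do not all agree, and split $C_r$ according to the bit at this position.
Let $C_{r+1}$ be a largest of the two parts, and let $w_r$ be a vertex of the other part.
This is possible because $\abs{C_r}>2^{t-r}\ge1$.
Choose $z\in C_{t+1}$.
The edge $w_rz$ has level $j_r$, and $j_0<\dots<j_t\le d$.
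Hence there are $r<r'$ with $j_{r'}\in R_{j_r}$.
The edges $w_rw_{r'}$ and $w_rz$ both have level $j_r$, so $w_{r'}$ and $z$ agree in $y_{j_{r'}}$ by~\eqref{eq:twin2}.
This is impossible, since $w_{r'}z$ is an edge of level $j_{r'}$.
Thus $\omega(G)\le2^t$.

\smallskip\noindent\emph{The forest.}
Suppose that $G$ contains an induced copy of $F_t$, and identify $F_t$ with this copy.
We define intervals $[N]=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_{4t+3}$ with $\abs{I_r}\ge2^{4t+4-r}-1$.
Given $I_r$ with $r\le4t+2$, let $\lambda_r$ be the first position at which the words in $\bigcup_{b\in I_r}B_b$ do not all agree.
Among these words, those with $0$ at position $\lambda_r$ precede those with $1$, so at most one block contains words of both kinds.
Hence, for some $\beta_r\in\{0,1\}$, at least $(\abs{I_r}-1)/2$ of the blocks indexed by $I_r$ contain only words with $\beta_r$ at position $\lambda_r$.
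Let $I_{r+1}$ be the set of indices of these blocks.
Then $I_{r+1}\ne I_r$, and $\lambda_0<\dots<\lambda_{4t+2}$.

There are $r_1<\dots<r_{2t+2}$ with $\beta_{r_1}=\dots=\beta_{r_{2t+2}}$.
We assume that the common value is $1$; the other case follows by reversing the order in the argument below.
Choose $b_0\in I_{4t+3}$, and choose $b_i\in I_{r_{2i-1}}\setminus I_{r_{2i-1}+1}$ for $i\in[t+1]$.
These indices are distinct, so they determine one of the spiders of $F_t$.
Put $j_i=\ell(p_i,z)$.
We claim that
\[
\lambda_{r_{2i-1}}\le j_i\le\lambda_{r_{2i}}\qquad\text{for all }i\in[t+1].
\]
The lower bound holds because $b_0$ and $b_i$ both lie in $I_{r_{2i-1}}$.
For the upper bound, take a word $w$ with $0$ at position $\lambda_{r_{2i}}$ from a block indexed by $I_{r_{2i}}$.
Then $p_i<w<z$, and so $j_i\le\ell(w,z)=\lambda_{r_{2i}}$ by~\eqref{eq:min}.

It follows that $j_1<\dots<j_{t+1}$, and these are at most $d$ because they are levels of edges.
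Hence there are $i<i'$ with $j_{i'}\in R_{j_i}$.
All words in $B_{b_0}$ agree at every position up to $\lambda_{4t+2}$, so $\ell(p_i,q_i)=j_i$ and $\ell(p_{i'},q_i)=j_{i'}$.
By~\eqref{eq:twin2}, applied to the edges $p_iz$ and $p_iq_i$, the vertices $z$ and $q_i$ agree in $y_s$ for every $s\in R_{j_i}$.
Since $\{j_{i'}\}\cup R_{j_{i'}}\subseteq R_{j_i}$ and $p_{i'}z$ is an edge of level $j_{i'}$, the pair $p_{i'}q_i$ is also an edge of $G$.
It is not an edge of $F_t$, a contradiction.

\smallskip\noindent\emph{Independent sets.}
A \emph{$j$-cell} is now the set of all vertices with prescribed values of $x_1,\dots,x_{j-1}$ and of $y_i$ for $i\in R_j$.
Since $t\abs{R_j}\le d-j$, there are at most $2^{d-1}$ such cells for each $j$.
As before, the edges of level $j$ are the pairs in a common $j$-cell that differ in both $x_j$ and $y_j$.
So a set $S$ is independent if and only if, for every $j$ and every $j$-cell $C$, one of $x_j$ and $y_j$ is constant on $S\cap C$.
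There are $2+2^t\le4^t$ ways to choose one of these two coordinates and its value.
The counting argument of Lemma~\ref{lem:alpha} therefore shows that $G$ has at most $(4^t)^{d2^{d-1}}=2^{td2^d}$ maximal independent sets.

Finally, let $(X,Y)$ be a uniformly random vertex of a nonempty independent set $S$, and let $K_j$ be the $j$-cell that contains it.
Let $\theta_j$ be the probability that $x_j$ is not constant on $S\cap K_j$; in that event $y_j$ is constant on $S\cap K_j$.
The cell $K_j$ is determined by $X_{<j}$ and $Y_{>j}$, so
\[
\Ent(X_j\mid X_{<j},Y)\le\Ent(X_j\mid K_j)\le\theta_j
\qquad\text{and}\qquad
\Ent(Y_j\mid X,Y_{>j})\le\Ent(Y_j\mid K_j)\le t(1-\theta_j).
\]
With $\theta=\theta_1+\dots+\theta_d$, the chain rule gives
\[
\log\abs{S}=\Ent(Y)+\Ent(X\mid Y)\le td+\theta
\qquad\text{and}\qquad
\log\abs{S}=\Ent(X)+\Ent(Y\mid X)\le d+t(d-\theta).
\]
Adding $t$ times the first inequality to the second yields $(t+1)\log\abs{S}\le(t^2+t+1)d$.
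Hence $\log\abs{S}\le(t+1)d-\frac{td}{t+1}$, and so $\alpha(G)\le2^{-td/(t+1)}\abs{V(G)}$.
\end{proof}

\end{document}
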